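\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bL}{\overline L}
\newcommand{\bH}{\overline H}
\newcommand{\bB}{\overline B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\def\e{\varepsilon}

\begin{document}

\title[Approximation of control problems on subanalytic sets]{Approximation of optimal control problems on subanalytic sets by singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
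We study an infinite horizon control problem in $\R^n$ in which a drift of order $\e^{-1}$ confines the trajectories near a closed subanalytic set $\Gamma$, of any dimension and with arbitrary singularities. For general controllable dynamics and general costs, we prove that the whole family of value functions converges as $\e\to0$, provided that the drift stays bounded along the trajectories issued from $\Gamma$. This condition holds for the nearest point penalization of every such set. The limit is the value function of a control problem on $\Gamma$ and the unique solution of a stratified Hamilton-Jacobi-Bellman equation. No homogeneity is assumed, and convergence can fail without subanalyticity. The main tool is a general theorem: the reachability relation of a subanalytic family of bounded differential inclusions is subanalytic, up to an arbitrarily small enlargement of the velocities.
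\end{abstract}

\maketitle

\section{Introduction}

Hamilton-Jacobi-Bellman (HJB) equations on networks are now well understood~\cite{acct13,imz13,im17,ls17}, and much of the theory extends to stratified sets~\cite{bh07,hz15,bc24}. In this theory one prescribes a Hamiltonian on every stratum, vertices included, and different choices give different solutions. One would therefore like to know what is obtained when the singular problem arises as a limit of classical ones. Achdou \& Tchou~\cite{at15} answered this question for thin neighborhoods of a planar junction. Achdou \& Le Bris~\cite{alb24} obtained problems on flat stratifications by homogenization.

Camar-Eddine, Chuberre, Haddou \& Ley~\cite{cchl} proposed to keep the control problem in the whole space and to add to its dynamics the term $-\e^{-1}\nabla d$, where $d\geq0$ vanishes on the set $\Gamma$ of interest. They proved that the value functions converge when $d=x_1^2x_2^2$ in $\R^2$ and the equation is of Eikonal type. They also showed that the limit trajectories are unstable and have no semigroup property, and that a control-dependent cost may lead to a value below that of the state constrained problem. They left open the case of general networks and general control problems. Penalizations of this kind are classical for reflected dynamics and sweeping processes on convex, smooth or prox-regular sets~\cite{ls84,ac16,dfs23}. There the limit dynamics is well posed, which is no longer true at a junction.

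We solve the problem for general controllable dynamics and general costs, and for subanalytic sets of any dimension. The result covers the nearest point penalization of \emph{every} closed globally subanalytic set. It also covers an explicit $C^{1,1}$ potential for every finite union of convex polyhedra, hence for every finite network with straight edges, and the potential of~\cite{cchl}, for which we compute the limit.

The main difficulty is the existence of the limit. Near a stratum, a trajectory may lower its cost by turning many times along microscopic cycles. These cycles may be nested and live on several scales, so in general there is no rescaling that leads to a single cell problem. The value may even oscillate as $\e\to0$ when $d$ is not subanalytic (Example~\ref{ex:osc}). We exclude such oscillations by Theorem~\ref{thm:reach}, which places the reachability relation of a family of differential inclusions inside a subanalytic relation that slightly faster trajectories can realize. A subanalytic property which holds along one sequence $\e_i\to0$ holds for all small $\e$. The closest result we know is that of Kurdyka \& Orro~\cite{ko97}, who approximate the inner distance of a subanalytic set by subanalytic distances. For distances one can discard the cycles of a path, whereas here they carry the cost. Our proof combines Valette's Lipschitz geometry~\cite{val05,val21} with two ideas from the theory of automata, the crossing relations of Shepherdson~\cite{she59} and the cycle decomposition of Parikh~\cite{parikh66}.

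The paper is organized as follows. Section~\ref{sec:results} contains the assumptions and the main results. Section~\ref{sec:reach}, which is independent of the control problem, proves the reachability theorem. In Section~\ref{sec:traj} we construct the effective Lagrangian, and in Section~\ref{sec:conv} we prove convergence and uniqueness. Appendix~\ref{app:geom} contains the proofs of two geometric lemmas and Appendix~\ref{app:ex} treats the examples.

\section{Statement of the problem and main results}\label{sec:results}

We call a set or a map \emph{tame} if it is globally subanalytic. Semialgebraic sets and compact subanalytic sets are tame. We use freely the standard properties of this class~\cite{vdd98,vdm96}: stability under first-order definitions, uniform bounds on the number of connected components in a family, tame choice, curve selection and the {\L}ojasiewicz inequalities.

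Let $A$ be a compact metric space, and let $f:\R^n\times A\to\R^n$ and $\ell:\R^n\times A\to\R$ be continuous. We assume that, for some $M,\nu>0$ and some modulus $m_\ell$,
\begin{gather}
\begin{gathered}
|f|\leq M,\qquad |f(x,a)-f(y,a)|\leq M|x-y|,\\
0\leq\ell\leq M,\qquad |\ell(x,a)-\ell(y,a)|\leq m_\ell(|x-y|),
\end{gathered}\label{H1}\\
\bB(0,\nu)\subset f(x,A),\qquad \{(f(x,a),c):a\in A,\ c\geq\ell(x,a)\}\text{ is convex}.\label{H2}
\end{gather}
The sign of $\ell$ is only a normalization. With $\min\emptyset=+\infty$, we set
\[
L(x,u)=\min\{\ell(x,a):f(x,a)=u\},\qquad H(x,p)=\max_{u}\{-\langle p,u\rangle-L(x,u)\}.
\]

The perturbation is a possibly set-valued map $G$ on $\R^n$ such that
\begin{equation}\label{G1}
\text{the graph of $G$ is the closure of the graph of a tame map }g:\R^n\to\R^n.
\end{equation}
We suppose that the closed set $\Gamma=\{x:0\in G(x)\}$ is not empty. An \emph{$\e$-trajectory} is an absolutely continuous curve $X$, together with measurable functions $\alpha$ and $b$, such that
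\[
\dot X=f(X,\alpha)-b,\qquad b\in\e^{-1}G(X)\qquad\text{a.e.}
\]
We call $b$ the \emph{reaction} and $\int\ell(X,\alpha)\,dt$ the \emph{cost}. For a fixed $\lambda>0$, let
\[
V^\e(x)=\inf\Big\{\int_0^\infty e^{-\lambda t}\ell(X,\alpha)\,dt:\ X\text{ is an $\e$-trajectory},\ X(0)=x\Big\}.
\]
If $G$ is a locally Lipschitz map, passing to relaxed controls changes neither $V^\e$ nor $H$~\cite{bcd97}. In that case~\eqref{H2} can be replaced by $\bB(0,\nu)\subset\co f(x,A)$. Our last assumption is that, for some $K$ and all small $\e$,
\begin{equation}\label{G2}
|b|\leq K\ \text{ a.e., along every $\e$-trajectory starting on }\Gamma .
\end{equation}

We have two cases in mind.
\begin{itemize}
\item[(P)] $\Gamma$ is any nonempty closed tame set and $G(x)=x-\Pi(x)$, where $\Pi(x)$ is the set of points of $\Gamma$ nearest to $x$.
\item[(D)] $G=\nabla d$, where $d\geq0$ is tame and $C^{1,1}_{\rm loc}$, with $\Gamma=\{d=0\}=\{\nabla d=0\}$. Moreover there are $c>0$ and a continuous $w\geq0$, vanishing exactly on $\Gamma$ and $C^1$ elsewhere, such that
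\begin{equation}\label{cond-w}
c|\nabla d|\leq w\leq c^{-1}|\nabla d|,\quad \langle\nabla w,\nabla d\rangle\geq c|\nabla w||\nabla d|\quad\text{on }\{0<w<c\}.
\end{equation}
\end{itemize}

\begin{proposition}\label{prop:ex}
Assumptions~\eqref{G1} and~\eqref{G2} hold in cases {\rm(P)} and {\rm(D)}. Case {\rm(D)} contains $d=x_1^2\cdots x_n^2$ and, for any nonempty closed convex polyhedra $P_1,\dots,P_N$, the potential $d=\big(\sum_j\dist(\cdot,P_j)^{-2}\big)^{-1}$, extended by $0$ on $\Gamma=\bigcup_jP_j$.
\end{proposition}

A \emph{stratification} of $\Gamma$ is a partition $\Gamma=S^0\cup\dots\cup S^n$, where $S^k$ is a tame smooth submanifold of dimension $k$, possibly empty, and each $S^0\cup\dots\cup S^k$ is closed. For $x\in S^k$, we denote by $T_x$ the tangent space to $S^k$ and by $\pi_x$ the orthogonal projection onto $T_x$.

We say that the stratification is \emph{adapted} if the following holds near every $x\in S^k$. There are a smooth parametrization $\theta$ of $S^k$, with $\theta(0)=x$, and Lipschitz vector fields $Y_1,\dots,Y_k$ on a neighborhood of $x$ in $\R^n$ which extend its coordinate fields. For small $a\in\R^k$, the time-one map $\Phi_a$ of $\sum_j a_jY_j$ preserves every stratum and satisfies
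\begin{equation}\label{adapted}
|g\circ\Phi_a-g|\leq C|a|\,|g|\qquad\text{near }x.
\end{equation}
Note that $\Phi_a(\theta(a'))=\theta(a+a')$ and $\|\Phi_a-{\rm id}\|_{W^{1,\infty}}\leq C|a|$. Adapted stratifications always exist (Lemma~\ref{lem:strat}). We fix one; it does not depend on $f,\ell,\lambda$.

\begin{theorem}[Convergence of the value functions]\label{thm:main}
Assume~\eqref{H1}--\eqref{G2}. There is a function $\bL:\Gamma\times\R^n\to[0,M]\cup\{+\infty\}$, independent of $\lambda$, with the following properties.
\begin{enumerate}
\item $\bL(x,\cdot)$ is convex, finite on $T_x\cap\bB(0,\nu)$ and infinite outside $T_x\cap\bB(0,M+K)$. On each $S^k\times\R^n$, $\bL$ is lower semicontinuous and
\[
\bH(x,p):=\max_{v\in T_x}\{-\langle p,v\rangle-\bL(x,v)\}
\]
is continuous.
\item As $\e\to0$, $V^\e$ converges locally uniformly on $\Gamma$ to
\[
V(x):=\inf\Big\{\int_0^\infty e^{-\lambda t}\,\bL(X,\dot X)\,dt:\ X\in{\rm Lip}([0,\infty);\Gamma),\ X(0)=x\Big\}.
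\]
\item In case {\rm(P)}, $V^\e(x)\to\min_{\Pi(x)}V$ for every $x\in\R^n$. In case {\rm(D)}, let $\Omega$ be the set of points $x$ such that the solution of $\dot Z=-\nabla d(Z)$, $Z(0)=x$, tends to a point $\phi_d(x)\in\Gamma$. Then $V^\e\to V\circ\phi_d$ uniformly on compact subsets of $\Omega$.
\end{enumerate}
\end{theorem}

We next characterize $V$ by the equation
\begin{equation}\label{hjb}
\lambda u+\bH(x,Du)=0\quad\text{on }\Gamma,
\end{equation}
where $Du(x)$ is the gradient along the stratum of $x$. A \emph{subsolution} is a continuous function on $\Gamma$ whose restriction to each $S^k$ is a viscosity subsolution. By Theorem~\ref{thm:main}\,(1), this means that $u$ is locally Lipschitz on $S^k$ and satisfies the inequality a.e.\ on $S^k$ (everywhere if $k=0$). A \emph{test function} is a continuous function on $\Gamma$ which is $C^1$ on each $S^k$. A lower semicontinuous function $v$ is a \emph{supersolution} if
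\[
\lambda v(x)+\lim_{r\to0}\ \sup_{y\in\Gamma\cap B(x,r)}\bH(y,D\varphi(y))\geq0
\]
whenever $\varphi$ is a test function and $v-\varphi$ has a local minimum at $x$. These notions are modeled on the stratified solutions of~\cite{bh07,bc24}, with piecewise smooth test functions as in~\cite{im17}. At a vertex, $\bH$ is a number, which plays the role of the flux limiter of~\cite{im17}.

\begin{theorem}[The effective HJB equation]\label{thm:hjb}
Assume~\eqref{H1}--\eqref{G2}. If $u$ is a bounded subsolution and $v$ a bounded supersolution of~\eqref{hjb}, then $u\leq v$. The function $V$ is the unique bounded solution.
\end{theorem}

To compute $\bL$, let $\cN(x)$ be the closed cone of all limits of sequences $b_i\in\e_i^{-1}G(x_i)$, with $x_i\to x$ and $\e_i\to0$. In case (P), it is the limiting normal cone to $\Gamma$.

\begin{theorem}[Bounds on the effective Lagrangian]\label{thm:formula}
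Assume~\eqref{H1}--\eqref{G2}. For $x\in\Gamma$ and $v\in T_x$,
\[
\inf_{b\in\co\cN(x)}L(x,v+b)\ \leq\ \bL(x,v)\ \leq\ \inf_{b\in\cN(x)}L(x,v+b).
\]
In particular, $\bL(x,\cdot)$ is explicit when $\cN(x)$ is convex, and $\bH(x,p)=H(x,\pi_xp)$ when $\cN(x)=T_x^\perp$.
\end{theorem}

\begin{corollary}\label{cor:cross}
Let $G=\nabla d$ with $d=x_1^2\cdots x_n^2$, and stratify $\Gamma$ by the number of vanishing coordinates. Assume~\eqref{H1} and $\bB(0,\nu)\subset\co f(x,A)$. Then $V^\e\to V\circ\phi_d$ locally uniformly in $\R^n$, where $V$ is the solution of~\eqref{hjb} with $\bH(x,p)=H(x,\pi_xp)$.
\end{corollary}

For $n=2$ this is the problem of~\cite{cchl}, with general $f$ and $\ell$. Staying at the junction $O$ then costs $\min_{a\in A}\ell(O,a)$ per unit time, whatever the velocity $f(O,a)$ of the minimizing control.

The limit depends on the penalization and not only on $\Gamma$ (Example~\ref{ex:dep}). We obtain no rate of convergence. Assumption~\eqref{G2} is automatic in case (P), but it is a restriction for smooth potentials. It fails for $d=(x_2^2-x_1^4)^2$, where a trajectory can climb the ridge $\{x_2=0\}$ and fall off it. We do not know whether the value functions converge for all such potentials.

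\section{Reachability for tame differential inclusions}\label{sec:reach}

A \emph{coloring} of $\R^m$ is a tame map $(s,z)\mapsto\chi_s(z)$ with finitely many values, where $z\in\R^m$ and $s$ ranges over a tame set of parameters. A \emph{system of order $m$} consists of a coloring of $\R^m$, an integer $k\geq1$ and, for each color $j$, a bounded set $\mathcal V_j\subset\R^m\times\R^k$, possibly empty, whose elements have last coordinate $1$.

For $0\leq\delta\leq1/2$, a \emph{$\delta$-path} for the parameter $s$ is a Lipschitz curve $(z(t),o(t))$, defined on a compact interval, such that
\[
\dist\big((\dot z,\dot o),\mathcal V_{\chi_s(z)}\big)\leq\delta\quad\text{a.e.}
\]
The increment of $o$ is the \emph{output} of the path, and the last coordinate of the output is its \emph{clock}. Let $\cR_\delta$ be the set of $(s,z,z',o)$ such that some $\delta$-path goes from $z$ to $z'$ with output $o$. We usually omit $s$ and speak of \emph{triples}. A triple $(z,z',o)$ \emph{factors through $q$} in a relation $\cR$ if $(z,q,o')$ and $(q,z',o-o')$ belong to $\cR$ for some $o'$.

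Paths can be concatenated. The duration, the length and the output of a path are bounded by a constant times its clock. Adding a linear function to $o(t)$ shows that, for small $\eta$,
\begin{equation}\label{correct}
(z,z',o)\in\cR_\delta,\quad|o'-o|\leq\eta\,{\rm clock}(o)\quad\Longrightarrow\quad(z,z',o')\in\cR_{\delta+2\eta}.
\end{equation}
The relation $\cR_0$ need not be tame, since a piecewise constant vector field in the plane can have spiraling trajectories.

\begin{theorem}[Tameness of robust reachability]\label{thm:reach}
For every system and all $0\leq\delta<\delta'\leq1/2$, the following holds.
\begin{enumerate}
\item There is a tame set $D$ with $\cR_\delta\subset D\subset\cR_{\delta'}$.
\item There is $N$ with the following property. For every $s$ and every ball $B\subset\R^m$, of any radius $r$, there are $N$ points such that each triple of $\cR_\delta$ which starts in $B$ and has clock at least $r$ factors through one of them in $\cR_{\delta'}$.
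\end{enumerate}
\end{theorem}

We prove both statements together, by induction on the order. The next lemma, proved in Appendix~\ref{app:geom}, lowers the order away from a finite set. It is a real counterpart of the first level of Halupczok's t-stratifications~\cite{hal14}.

\begin{lemma}[Sliding]\label{lem:slide}
Let $\chi$ be a coloring of $\R^m$, $m\geq1$, and let $\sigma>0$. There are $c_0>0$ and a tame family of nonempty finite sets $P_s\subset\R^m$ with the following property. For $z\notin P_s$ and $r=c_0\dist(z,P_s)$, there are a unit vector $e$ and a map $\Psi:[-r,r]\times B(z,r)\to\R^m$, depending tamely on $(s,z)$, such that
\[
\Psi(0,x)=x,\qquad\chi_s(\Psi(t,x))=\chi_s(x),
\]
and $(t,x)\mapsto\Psi(t,x)-x-te$ is $\sigma$-Lipschitz.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Set $\delta_j=\delta+j(\delta'-\delta)/4$. Constants $C$, and the words ``boundedly many'', refer to bounds that depend only on the system, $\delta$ and $\delta'$.

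Consider first the paths along which $z$ is constant. For each color $j$, the compact set $\{w:\dist((0,w),\mathcal V_j)\leq\delta\}$ lies in the convex hull of finitely many $w$ with $\dist((0,w),\mathcal V_j)\leq\delta_1$. A \emph{rest} is a triple $(z,z,o)$ with $o$ in the convex cone spanned by these vectors, for $j=\chi_s(z)$. Rests form a tame subset of $\cR_{\delta_1}$. This proves (1) for $m=0$, and (2) is then trivial. From now on $m\geq1$, and the theorem holds for order $m-1$.

\smallskip
\emph{Step 1. Short paths.}
Apply Lemma~\ref{lem:slide} with $\sigma$ small compared with $\delta'-\delta$. After doubling $\sigma$, we may take $e$ in a fixed finite set. After splitting the parameter set, $P_s$ consists of a fixed number of distinct points $p_\iota$, tame in $s$. Let $\rho=\dist(\cdot,P_s)$, and let $c>0$ be small compared with $c_0$. A path or triple starting at $z$ is \emph{short} if its clock is at most $4c\rho(z)$. Along a short path, $\rho$ varies by a factor at most $2$. We claim:
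\begin{itemize}
\item[(a)] There are tame sets $D_1\subset\cR_{\delta_1}$ and $D_3\subset\cR_{\delta_3}$ which contain the short triples of $\cR_\delta$ and of $\cR_{\delta_2}$, respectively.
\item[(b)] For every ball of radius $r$, the short triples of $\cR_{\delta_1}$ which start in it and have clock at least $r$ factor in $\cR_{\delta_2}$ through boundedly many points.
\end{itemize}
For $z\notin P_s$, define $h(x+te)=\Psi(t,x)$ for $x\in z+e^\perp$. On $B(z,c_0\rho(z))$, the map $h-{\rm id}$ is $2\sigma$-Lipschitz and vanishes at $z$. Thus $h$ is a bi-Lipschitz chart whose image contains $B(z,c_0\rho(z)/2)$, and $\chi_s\circ h$ does not depend on $t$. Regarding $t$ as one more output, we obtain a system of order $m-1$ on $z+e^\perp$, with parameter $(s,z)$. The maps $h^{\pm1}$ exchange the paths of the two systems, and increase the tolerance by at most $C\sigma$. Paths starting at $z$ with clock at most $4c\rho(z)$ stay in the chart. Hence (a) follows from (1) for order $m-1$, once the triples $(z,z,0)$ are added.

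In (b), all the paths concerned lie in a single chart. Apply (2) for order $m-1$ to their portions between the clocks $r/3$ and $2r/3$. These portions start in boundedly many balls of radius $r/3$. Each new path meets one of boundedly many lines parallel to $e$, within distance $Cr$ of the ball. Both halves of the path have clock at least $r/3$. By~\eqref{correct}, applied to the output $t$ of each half, we can move the meeting point to a grid on this line whose mesh is a small multiple of $r$. This proves (b).

\smallskip
\emph{Step 2. A graph indexed by scales.}
A \emph{piece} is a triple of $D_1$ which starts at some $z\notin P_s$ and has clock in $[c\rho(z)/2,2c\rho(z)]$. The pieces with clock in $[r,2r]$ start within distance $Cr$ of $P_s$. By (b) they factor through boundedly many points, and the factors are short. Tame choice gives finitely many labels $a$, each with an index $\iota(a)$, and tame maps $q_a(s,r)$ with
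\[
|q_a(s,r)-p_{\iota(a)}|\leq Cr,
\]
such that every piece with clock in $[r,2r]$ factors in $D_3$ through some $q_a(s,r)$.

Fix a piece with clock $\tau$. For each $a$, consider the set of $r\in[\tau/2,\tau]$ for which it factors through $q_a(s,r)$. These sets cover $[\tau/2,\tau]$ and have boundedly many components. Hence there is a constant $\beta>1$ such that, writing $q(a,y)=q_a(s,\beta^y)$, we can assign to each piece a pair $(a,i)$, with $i\in\Z$ and $\beta^i\in[\tau/2,\tau]$, so that
\begin{equation}\label{robust}
\text{the piece factors in $D_3$ through $q(a,y)$ for all }y\in[i-1,i+1].
\end{equation}
We call $(a,i)$ the \emph{vertex} of the piece and $i$ its \emph{height}. The heights of two consecutive pieces differ by at most a fixed integer $J\geq1$.

For real $y,y'$, write $(a,y)\to(a',y')$ if two consecutive triples of $D_3$, with total clock at most $2(1+\beta^J)\beta^y$, lead from $q(a,y)$ to $q(a',y')$. For integers $|j|\leq J$, set
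\[
Y_{a,a',j}=\{y\in\R:(a,y)\to(a',y')\text{ whenever }|y'-y-j|\leq1\}.
\]
In the variable $\beta^y$, these sets form tame families. Their boundary points, called \emph{breakpoints}, are therefore boundedly many. We draw a \emph{step} from $(a,i)$ to $(a',i+j)$ whenever $i\in\Z\cap Y_{a,a',j}$. By~\eqref{robust}, the vertices of consecutive pieces are joined by a step.

A \emph{walk} is a sequence of consecutive steps. It may be infinite in one direction. In that case we require that the heights tend to $-\infty$ and that $\iota(a)$ be eventually equal to some $\iota$, and the corresponding end of the walk is $p_\iota$. A finite end $(a,i)$ is located at $q(a,i)$.

\smallskip
\emph{Step 3. Reachability without outputs.}
We construct a tame set $E$ of quadruples $(s,z,z',r)$ such that:
\begin{itemize}
\item[(E1)] if a walk leads from $z$ to $z'$ and $\beta^i\leq r$ at all its vertices, then $(s,z,z',r)\in E$;
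\item[(E2)] if $(s,z,z',r)\in E$, then a $\delta_3$-path with clock at most $Cr$ leads from $z$ to $z'$.
\end{itemize}
A \emph{query} consists of $s$, $r>0$ and two ends, each of which is a pair $(a,y)$ with $y\in\R$ or an index $\iota$. It is \emph{solvable} if a walk as in (E1) joins its ends. Its \emph{marks} are the breakpoints, the heights of its ends and the ceiling $\log_\beta r$. Let $\Lambda_0$ be a large integer. Two queries are \emph{equivalent} if the following three conditions hold:
\begin{itemize}
\item their ends have the same labels or indices;
\item an increasing homeomorphism of $\R$ matches their sets $Y_{a,a',j}$, the heights of their ends and their ceilings;
\item corresponding gaps between consecutive marks are both at least $\Lambda_0$, or lie in the same interval $[l/\Lambda_0,(l+1)/\Lambda_0)$, $l\in\Z$.
\end{itemize}
There are finitely many classes, and each is tame in the variables $\beta^y$. Let $E$ be the set of quadruples given by the queries equivalent to a solvable one. It is tame and satisfies (E1).

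To prove (E2), take a solvable query and a second query equivalent to it. Inside a gap of the first, the steps are invariant under shifts of the height. Consider a slab of $l\geq2J$ consecutive levels in this gap, at distance more than $J$ from the marks. Let $R_l$ record which vertices of its $J$ lowest and $J$ highest levels can be reached from which, inside the slab. There are finitely many possible relations $R_l$, and $R_l$ determines $R_{l+1}$. So $(R_l)$ is eventually periodic. As there are finitely many possible patterns of steps, the threshold and the period $l_0$ can be chosen independently of the query.

If $\Lambda_0$ is large, we may therefore insert or delete multiples of $l_0$ levels in each gap of length at least $\Lambda_0$, until it differs by at most $l_0$ from the corresponding gap of the second query. The modified graph still contains a walk between the ends and below the ceiling. By erasing loops, we may assume that this walk visits no vertex twice.

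Let $\psi$ be the increasing map which sends the modified marks to those of the second query, is affine between marks, and has slope $1$ outside. On a short gap, $\psi-{\rm id}$ varies by at most $1/\Lambda_0$. On a long gap, $|\psi'-1|\leq C/\Lambda_0$. For large $\Lambda_0$ we get
\[
|\psi(y+j)-\psi(y)-j|\leq1/2\qquad\text{for }|j|\leq J.
\]
By the definition of $Y_{a,a',j}$, each step of the walk gives $(a,\psi(i))\to(a',\psi(i+j))$ for the second query. We concatenate the corresponding $\delta_3$-paths. Since $\psi(i+1)\geq\psi(i)+1/2$ and no vertex is repeated, their clocks sum to at most $Cr$, with the $r$ of the second query. At an infinite end, the points $q(a,\psi(i))$ tend to $p_\iota$. This proves (E2).

\smallskip
\emph{Step 4. Proof of (2).}
Outside $P_s$, we can cut a $\delta$-path into consecutive arcs on which the integral of $1/\rho$ with respect to the clock equals $c$. These arcs are pieces. If the path tends to $p_\iota$, there are infinitely many of them, and their vertices form a walk ending at $p_\iota$. At an end outside $P_s$, one short arc may be left over.

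It suffices to prove (2) for paths with clock exactly $r$. Fix a small $\eta>0$. If the path meets $P_s$, it factors through a point of $P_s$. If $\rho\geq\eta r$ at some point, the path contains a short arc with clock $c\eta r$. This arc starts in one of boundedly many balls of radius $c\eta r$, and (b) applies.

Otherwise $0<\rho<\eta r$ along the path, and its vertices lie below the ceiling $\log_\beta(\eta r)$. If they were distinct, the clock would be at most $C\eta r<r$. So the walk contains a closed walk. Suppose that all the heights of this closed walk are at distance more than $1$ from the breakpoints and the ceiling. Raising it by one level gives another closed walk. By the definition of a step, each of the two can be reached from the other by the relation $\to$. We repeat this until some vertex $v$ is within distance $1$ of a breakpoint or of the ceiling. There are boundedly many such vertices.

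Thus a vertex of the path is joined to $v$, and $v$ to it, by $\to$-chains of vertices below the ceiling. Taking these chains without repetition, we obtain a closed detour through $q(v)$ with clock at most $C\eta r$. We insert it and restore the output by~\eqref{correct}. For small $\eta$ the result is a $\delta'$-path, which proves (2).

\smallskip
\emph{Step 5. Definition of $D$.}
A \emph{chain} is a finite sequence of consecutive \emph{links}. Each link has an output and an error, and these add up along a chain. There are three kinds of links:
\begin{itemize}
\item a triple of $D_3$ or a rest, with its own output and error $0$;
\item an $E$-link, that is, a pair $(z,z')$ with $(s,z,z',r)\in E$, with output $0$ and error $r$;
\item a \emph{loop}, that is, a closed chain of links of the first two kinds together with a real number $\mu\geq0$. If this chain has output $o$ and error $\omega$, the loop has output $\mu o$ and error $\mu\omega+|o|$.
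\end{itemize}
Using (E2), and running $\lfloor\mu\rfloor$ times around each loop, we turn a chain with output $o'$ and error $\omega$ into a $\delta_3$-path with the same ends and with output within $C\omega$ of $o'$. Here $C$ does not depend on the number of links.

Let $D$ be the set of triples $(z,z',o)$ for which there is a chain from $z$ to $z'$, with at most $N_0$ links including those inside the loops, such that
\begin{equation}\label{certif}
|o-o'|+\omega\leq\eta\,{\rm clock}(o).
\end{equation}
This set is tame. By~\eqref{correct}, we can fix $\eta$ so small that $D\subset\cR_{\delta'}$ for every $N_0$.

\smallskip
\emph{Step 6. $\cR_\delta\subset D$ for large $N_0$.}
Take a $\delta$-path with clock $T>0$ and a large integer $\Lambda$. We construct a chain for which the left-hand side of~\eqref{certif} is at most $CT/\Lambda$, with a number of links bounded in terms of $\Lambda$. The constants $C$ will not depend on $\Lambda$, so this will finish the proof.

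We first reduce to a finite sequence of edges. An \emph{excursion} is a maximal arc of the path outside $P_s$. All but finitely many excursions go from a point of $P_s$ back to the same point. Among these we delete all but finitely many, with a total deleted clock at most $T/\Lambda$. By continuity, the remaining excursions have matching ends. Since $\dot z=0$ a.e.\ on $\{z=p_\iota\}$, the output produced on this set is that of a single rest at $p_\iota$.

We cut the remaining excursions into pieces and factor each piece through its vertex. Apart from the rests and at most four triples of $D_3$ at the two ends, the output is now carried by steps, each made of two triples of $D_3$. The \emph{size} of a step starting at height $i$ is $\beta^i$. Its output is at most $C$ times its size, and the sizes sum to at most $T$. Finally we contract each infinite end, beyond some vertex, into a single edge to or from a point of $P_s$, called a \emph{tail}. Its size is the largest $\beta^i$ on it, and we replace its output by $0$. We choose the tails so far out that their sizes and clocks sum to less than $\beta^{-2\Lambda}T$. We obtain a finite sequence of edges, steps or tails, in a graph whose vertices now include the points $p_\iota$.

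A sequence of edges without repeated vertex, closed or not, contains boundedly many tails and boundedly many steps of each size. By (E1), it has the following property.
\begin{itemize}
\item[($*$)] If its edges have size at most $r$, then its output is at most $Cr$, and its ends are joined by boundedly many $E$-links with total error at most $Cr$.
\end{itemize}

Let $n_j$ be the number of steps of size at least $\beta^{-j}T$. Then $\sum_jn_j\beta^{-j}\leq C$. So there is $j\in[\Lambda,2\Lambda]$ such that $r_0=\beta^{-j}T$ satisfies
\begin{equation}\label{pigeon}
(n_j+1)r_0\leq CT/\Lambda,\qquad n_j\leq\beta^{2\Lambda}.
\end{equation}
We keep these $n_j$ steps as links, and insert each rest at one visit of its point. What remains is at most $n_j+C$ \emph{runs} of consecutive edges of size less than $r_0$. By erasing loops, we split each run into a sequence without repeated vertex and a family of simple cycles. By ($*$), the former has output at most $Cr_0$, and we discard it.

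Consider one of the cycles, and let $r$ be the largest size of its steps. We keep its steps of size at least $\beta^{-\Lambda}r$; there are at most $C\Lambda$ of them. We replace each tail, and each maximal sequence of the other steps, by an $E$-link. This gives a closed chain of at most $C\Lambda$ links, based at a vertex of the run, with output at most $Cr_0$. Its error and the change of output are at most $C\Lambda\beta^{-\Lambda}r$ plus the sizes of its tails. Summed over all the cycles of all the runs, they are at most $C\Lambda\beta^{-\Lambda}T\leq CT/\Lambda$.

Let $(o_l,\omega_l)\in\R^{k+1}$ be the outputs and errors of the closed chains obtained from one run. By Carath\'eodory's theorem, $\sum_l(o_l,\omega_l)$ is a combination of at most $k+1$ of them, with coefficients $\mu_l\geq0$. This defines at most $k+1$ loops. We order their base points by a time at which the run visits them. By loop erasure and ($*$), the start of the run, these base points and the end of the run are successively joined by boundedly many $E$-links, with total error at most $Cr_0$. We replace the run by the resulting chain. Besides the quantities already counted for the cycles, this contributes at most $Cr_0$ to the left-hand side of~\eqref{certif}. By~\eqref{pigeon}, the total over the runs is at most $CT/\Lambda$.
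\end{proof}

\section{Study of the perturbed trajectories}\label{sec:traj}

In this section and the next, we assume~\eqref{H1}--\eqref{G2}.

\subsection{The limit action}
By~\eqref{H2}, if $X$ is an $\e$-trajectory of duration $T$ and $\kappa\geq1$, then $X(\cdot/\kappa)$ is a $\kappa\e$-trajectory, and its cost is larger by at most $M(\kappa-1)T$. Slowing down also absorbs small errors.

\begin{lemma}\label{lem:slow}
For $\kappa\in(1,3/2]$, there is $\delta\in(0,\kappa-1]$ with the following property. Let $X$ be Lipschitz and $c$ integrable on $[0,T]$. Suppose that for a.e.\ $t$ there are $x,u$ and $b\in\e^{-1}G(X(t))$ with
\[
|x-X(t)|\leq\delta,\qquad|\dot X(t)+b-u|\leq\delta,\qquad L(x,u)\leq c(t)+\delta.
\]
Then $X(\cdot/\kappa)$ is a $\kappa\e$-trajectory with cost at most $\int_0^Tc\,dt+(M+2)(\kappa-1)T$.
\end{lemma}

\begin{proof}
Take $\delta$ with $(1+M)\delta\leq\nu(\kappa-1)$ and $m_\ell(\delta)\leq\kappa-1$. Write $u=f(x,a)$ with $\ell(x,a)=L(x,u)$. Then $\dot X+b=f(X,a)+(\kappa-1)u'$ with $|u'|\leq\nu$. By convexity,
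\[
\kappa L\big(X,(\dot X+b)/\kappa\big)\leq\ell(X,a)+(\kappa-1)M\leq c+(M+2)(\kappa-1).
\]
Since $b/\kappa\in(\kappa\e)^{-1}G(X)$, we conclude by measurable selection.
\end{proof}

For $x,y\in\Gamma$ and $T>0$, consider all sequences of $\e_i$-trajectories, $\e_i\to0$, whose reactions are uniformly bounded and whose initial points, final points and durations tend to $x$, $y$ and $T$. Let $\cI(x,y,T)$ be the infimum of the lower limits of their costs. The next result is the central one. It passes from one sequence to all small $\e$, and from approximate end points to exact ones.

\begin{proposition}\label{prop:key}
Let $\cI(x,y,T)<\infty$ and $\eta>0$. For all small $\e$, there is an $\e$-trajectory from $x$ to $y$ with duration in $[T-\eta,T+\eta]$ and cost at most $\cI(x,y,T)+\eta$.
\end{proposition}

\begin{proof}
Take a sequence $X_i$ as above, whose costs tend to a limit at most $\cI(x,y,T)+\eta/2$. Let $K'>0$ bound the reactions and let $B$ be a ball containing the curves. Fix $\kappa$ close to $1$, take $\delta$ from Lemma~\ref{lem:slow}, and set $\sigma=\delta/7$.

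\emph{Step 1. A system with parameter $\e$.} Partition $B$ and $\bB(0,K')$ into finitely many tame cells of diameter at most $\sigma$. The color of $z\in B$ consists of its cell and of the list of the cells of $\bB(0,K')$ which meet $\e^{-1}G(z)$. Its velocities are the vectors $(u-b,c,1)$, where $b$ lies in a listed cell and $L(z',u)\leq c\leq M$ for some $z'$ in the cell of $z$. Outside $B$ there are no velocities. The outputs are thus the cost and the time.

Each $X_i$ gives a $0$-path for the parameter $\e_i$. Conversely, every $5\sigma$-path satisfies the hypothesis of Lemma~\ref{lem:slow}, with $c$ the derivative of the first output. Let $\kappa_1=\min(\kappa,1+\sigma/K')$. Multiplying the reactions by $\e'/\e$, we see that
\begin{equation}\label{param}
\text{a $\sigma$-path for $\e'\in[\e/\kappa_1,\e]$ is a $3\sigma$-path for $\e$.}
\end{equation}
Theorem~\ref{thm:reach} gives tame sets $D,D'$ with $\cR_0\subset D\subset\cR_\sigma$ and $\cR_{4\sigma}\subset D'\subset\cR_{5\sigma}$, and a number $N$ for the pair $(3\sigma,4\sigma)$. Set $\gamma=\kappa_1^{1/N}$ and fix an integer $J\geq1$ with $\gamma^J\geq2K'/\nu$.

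\emph{Step 2. A tame family of intermediate points.} Let $\tau>0$ be small. Cut $X_i$ into $J$ initial arcs of duration $\tau$, a middle arc, and $J$ final arcs of duration $\tau$. After extraction, their end points and outputs converge. The triples of these arcs lie in $D$. Since the graph of $G$ is closed, $\dist(0,G)\leq K'\e_i$ at both ends of $X_i$. These conditions are tame. Curve selection gives continuous tame functions $x_j(\e)$ and $o_j(\e)$ of $\e\in[0,\e_0)$, equal at $\e=0$ to the above limits, such that, for $\e>0$,
\begin{gather}
(\e,x_j(\e),x_{j+1}(\e),o_j(\e))\in D\qquad(0\leq j\leq2J),\notag\\
\dist\big(0,G(x_j(\e))\big)\leq K'\e\qquad(j=0,\ 2J+1).\label{ends}
\end{gather}
In particular $x_0(0)=x$ and $x_{2J+1}(0)=y$.

\emph{Step 3. Changing the parameter along the way.} Let $j\neq J$. For small $\e$, consider the $j$-th triples for the $N+1$ parameters $\e\gamma^{-l}$, $0\leq l\leq N$. They start in $B(x_j(0),\tau/2)$ and their clocks lie in $[\tau/2,3\tau/2]$. By~\eqref{param}, they belong to $\cR_{3\sigma}$ for the parameter $\e$. So two of them, with indices $l<l'$, factor through the same point.

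Exchanging their second factors gives two triples of $D'$ with clock at most $3\tau$. One goes from $x_j(\e\gamma^{-l'})$ to $x_{j+1}(\e\gamma^{-l})$, the other from $x_j(\e\gamma^{-l})$ to $x_{j+1}(\e\gamma^{-l'})$. The existence of such triples is a tame condition on $\e$, so one pair $(l,l')$ works for all small $\e$. Set $\gamma_j=\gamma^{l'-l}\in[\gamma,\kappa_1]$. For all small $\e$, we obtain $5\sigma$-paths with clock at most $3\tau$
\[
\text{from }x_j(\e/\gamma_j)\text{ to }x_{j+1}(\e)\qquad\text{and}\qquad\text{from }x_j(\e)\text{ to }x_{j+1}(\e/\gamma_j),
\]
for a parameter in $[\e,\kappa_1\e]$.

\emph{Step 4. Conclusion.} Use the first kind of path for $j<J$, the middle triple for the parameter $\e$, and the second kind of path for $j>J$. We go successively through
\[
x_0(\e/Q),\quad x_J(\e),\quad x_{J+1}(\e),\quad x_{2J+1}(\e/Q'),
\]
where $Q=\prod_{j<J}\gamma_j$ and $Q'=\prod_{j>J}\gamma_j$ are at least $2K'/\nu$. All the parameters used lie in $[\kappa^{-J}\e,\kappa\e]$. By Lemma~\ref{lem:slow} and a further slowing down, all these paths become $\kappa^2\e$-trajectories. The outer ones have total duration at most $12J\kappa^{J+2}\tau$. For the middle one, the duration changes and the cost increases by at most $C(\kappa-1)T$.

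By~\eqref{ends}, each point of the tame arc $x_0([0,\e/Q])$ admits a reaction of norm at most $\nu/2$. By~\eqref{H2}, a $\kappa^2\e$-trajectory can follow this arc from $x$ at speed $\nu/2$. The length of the arc tends to $0$ with $\e$. We reach $y$ in the same way. It remains to choose $\kappa-1$, then $\tau$, then $\e$ small, which is possible since $J$ does not depend on $\tau$.
\end{proof}

The trajectories of Proposition~\ref{prop:key} start on $\Gamma$, so their reactions are bounded by $K$, and they can be concatenated. Hence
\begin{gather}
\cI(x,y,T)<\infty\ \Longrightarrow\ \cI(x,y,T)\leq MT,\quad|y-x|\leq(M+K)T,\label{bounds}\\
\cI(x,z,T+T')\leq\cI(x,y,T)+\cI(y,z,T').\label{subadd}
\end{gather}
By~\eqref{H2}, $\cI(x,y,T)$ is finite if a curve in $\Gamma$ of length at most $\nu T$ joins $x$ to $y$.

Let $\Phi_a$ be the maps attached to a point $x_0\in\Gamma$. By~\eqref{G1} and~\eqref{adapted}, for $x$ near $x_0$,
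\begin{equation}\label{Gphi}
\dist\big(\xi,G(\Phi_a(x))\big)\leq C|a||\xi|\qquad\text{for all }\xi\in G(x).
\end{equation}
So Lemma~\ref{lem:slow} applies to the images of the above trajectories under $\Phi_a$. There are thus a neighborhood $U$ of $x_0$ and $T_0>0$ such that, for each $\kappa\in(1,3/2]$ and all $a$ small enough depending on $\kappa$,
\begin{equation}\label{transl}
\cI(\Phi_a(x),\Phi_a(y),\kappa T)\leq\cI(x,y,T)+C(\kappa-1)T
\end{equation}
for all $x,y\in U\cap\Gamma$ and $T\leq T_0$.

\subsection{The effective Lagrangian}
For $x\in S^k$ and $v\in\R^n$, we define
\begin{equation}\label{defL}
\bL(x,v)=\liminf\frac{\cI(x',y',t)}t,
\end{equation}
where $x',y'\in S^k$, $x'\to x$, $t\to0^+$ and $(y'-x')/t\to v$. If $v\notin T_x$, there are no such sequences and $\bL(x,v)=+\infty$.

\begin{lemma}\label{lem:repeat}
Let $x\in S^k$, and let $(v,c)$ be a convex combination of two points of the epigraph of $\bL(x,\cdot)$. For every $\eta>0$, there is $r>0$ such that, for all $x'\in S^k\cap B(x,r)$ and $0<t<r$, some $y'\in S^k$ satisfies
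\[
|y'-x'-tv|\leq\eta t,\qquad\cI(x',y',t)\leq(c+\eta)t.
\]
\end{lemma}

\begin{proof}
Write $(v,c)=\sum_{i=1}^2\mu_i(v_i,c_i)$ and $v_i=D\theta(0)w_i$. Fix $\kappa$ close to $1$. By~\eqref{defL}, there are arbitrarily small $a_i,h_i\in\R^k$ and $\tau_i>0$ with
\[
|h_i-\tau_iw_i|\leq(\kappa-1)\tau_i,\qquad\cI(\theta(a_i),\theta(a_i+h_i),\tau_i)\leq(c_i+\kappa-1)\tau_i.
\]
By~\eqref{transl}, for all $a$ in a neighborhood of $0$ which depends only on $x$ and $\kappa$,
\[
\cI(\theta(a),\theta(a+h_i),\kappa\tau_i)\leq(c_i+C(\kappa-1))\tau_i.
\]
Choose $r$ small compared with this neighborhood and, given $t<r$, take $\tau_1,\tau_2$ small compared with $t$. Starting from $x'$, make $\lfloor\mu_it/(\kappa\tau_i)\rfloor$ moves of type $i$, for $i=1,2$, and stay still during the remaining time, which is at most $\kappa(\tau_1+\tau_2)$. We conclude by~\eqref{subadd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
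The bounds on $\bL$ and on its domain follow from~\eqref{bounds} and from the remark after~\eqref{subadd}. By construction, $\bL$ is lower semicontinuous on $S^k\times\R^n$, so $\bH$ is upper semicontinuous there. Lemma~\ref{lem:repeat} with $x'=x$ gives the convexity. Letting $t\to0$ in the same lemma, we find, for each $x'\in S^k$ near $x$, a vector $v'$ with $|v'-v|\leq\eta$ and $\bL(x',v')\leq\bL(x,v)+\eta$. Hence $\bH$ is also lower semicontinuous.
\end{proof}

We record that $\bH(x,\cdot)$ is convex and $(M+K)$-Lipschitz, and that
\begin{equation}\label{coerc}
\bH(x,p)\geq\nu|\pi_xp|-M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Suppose that $\bL(x,v)<\infty$. By~\eqref{defL} and Proposition~\ref{prop:key}, there are $\e_i$-trajectories, with $\e_i\to0$ and reactions bounded by $K$, which shrink to $x$ and whose mean velocities and mean costs tend to $v$ and $\bL(x,v)$. By compactness, the distance from their reactions to $\cN(x)\cap\bB(0,K)$ tends uniformly to $0$. After extraction, the mean reactions tend to some $b\in\co\cN(x)$. By~\eqref{H1} and~\eqref{H2}, $(v+b,\bL(x,v))$ lies in the epigraph of $L(x,\cdot)$. This is the first inequality.

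Now let $b=\lim b_i$ with $b_i\in\e_i^{-1}G(x_i)$, $x_i\to x$, $\e_i\to0$, and suppose that $L(x,v+b)<\infty$. Write $v=D\theta(0)w$ and consider the curves $s\in[0,t]\mapsto\Phi_{sw}(x_i)$. For small $t$ and large $i$, their velocities are close to $v$, and by~\eqref{Gphi} they admit reactions close to $b$. Lemma~\ref{lem:slow} gives
\[
\cI(x,\theta(tw),\kappa t)\leq tL(x,v+b)+C(\kappa-1)t.
\]
We let $t\to0$ and then $\kappa\to1$. If $\cN(x)=T_x^\perp$, then $\bL(x,v)=\min\{L(x,u):\pi_xu=v\}$, which gives the formula for $\bH$.
\end{proof}

\section{Convergence of the value functions and the effective equation}\label{sec:conv}

We begin with two lemmas on functions defined on $\Gamma$. The first one deals with curves that change stratum infinitely often.

\begin{lemma}\label{lem:chain}
Let $X:[0,T]\to\Gamma$ be Lipschitz, and let $\varphi$ be a test function such that $\lambda\varphi+\bH(\cdot,D\varphi)\leq\eta$ near $X([0,T])$, for some $\eta\in\R$. Then
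\[
\varphi(X(0))\leq\int_0^Te^{-\lambda t}\big(\bL(X,\dot X)+\eta\big)\,dt+e^{-\lambda T}\varphi(X(T)).
\]
\end{lemma}

\begin{proof}
By~\eqref{coerc}, $D\varphi$ is bounded near the curve. We can thus split $[0,T]$ into countably many Borel sets $E_i$, each mapped by $X$ into a small chart of one stratum, on which $\varphi\circ X$ is $C$-Lipschitz with $C$ independent of $i$. For an interval $I$, the set $\varphi(X(I))$ is an interval of measure at most $\sum_iC|I\cap E_i|=C|I|$. Hence $\varphi\circ X$ is Lipschitz. Almost every $t$ is an accumulation point of the set $E_i$ that contains it. At almost every such time, $\dot X\in T_X$ and
\[
(\varphi\circ X)'=\langle D\varphi(X),\dot X\rangle\geq\lambda\varphi(X)-\eta-\bL(X,\dot X).
\]
We multiply by $e^{-\lambda t}$ and integrate.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $u$ be a bounded subsolution and $\eta>0$. There is a test function $\varphi$ with $|\varphi-u|\leq\eta$ and $\lambda\varphi+\bH(\cdot,D\varphi)\leq\eta$ on $\Gamma$.
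\end{lemma}

\begin{proof}
We regularize tangentially, as in~\cite{bc24}, on the strata of increasing dimension. Call \emph{$\eta_0$-subsolution} a subsolution of~\eqref{hjb} with right-hand side $\eta_0$. Let $u$ be a bounded $\eta_0$-subsolution, and let $k\geq1$ and $\eta_1>0$. It suffices to find an $(\eta_0+C\eta_1)$-subsolution within $\eta_1$ of $u$ which is smooth on $S^k$ and equals $u$ on $F=S^0\cup\dots\cup S^{k-1}$.

Take $x_0\in S^k$, with $\Phi_a$ and $U$ as in~\eqref{transl}. For a.e.\ $y$ in any $S^j\cap U$, the map $\Phi_a|_{S^j}$ is differentiable at $y$ and $u|_{S^j}$ is differentiable at $\Phi_a(y)$. At such a point, Lemma~\ref{lem:repeat} with $x'=x=y$ and~\eqref{transl} give
\[
\bL\big(\Phi_a(y),\kappa^{-1}D\Phi_a(y)v\big)\leq\bL(y,v)+C(\kappa-1),\qquad v\in T_y.
\]
Since $Du$ is bounded by~\eqref{coerc}, $u\circ\Phi_a$ is an $(\eta_0+\eta_1)$-subsolution in $U$ for all small $a$. By convexity, so is its average against a smooth kernel in $a$ with small support. This average is uniformly close to $u$. It is smooth on $S^k\cap U$, where it is a convolution in the chart $\theta$.

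Choose smooth functions $\chi_i\geq0$ with compact supports in such neighborhoods and disjoint from $F$. We take the family locally finite in $\R^n\setminus F$, with $\sum_i\chi_i\leq1$ and equality on $S^k$. Choose corresponding averages $u_i$ so that
\[
\sum_i(1+\|\nabla\chi_i\|_\infty)\sup_{\Gamma\cap{\rm supp}\,\chi_i}|u_i-u|\leq\eta_1.
\]
Then $u+\sum_i\chi_i(u_i-u)$ is continuous on $\Gamma$. It has the required properties, because $\bH(x,\cdot)$ is convex and $(M+K)$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Let $X_i$ be $\e_i$-trajectories on $[0,\infty)$ with uniformly bounded reactions, where $\e_i\to0$ and $X_i(0)\to x$. We claim that
\begin{equation}\label{liminf}
\liminf_{i\to\infty}\int_0^\infty e^{-\lambda t}\ell(X_i,\alpha_i)\,dt\geq V(x).
\end{equation}
After extraction, $X_i$ converges locally uniformly to a Lipschitz curve $X$, and $\ell(X_i,\alpha_i)$ converges weakly-$*$ to some $c$. The curve lies in $\Gamma$, since the graph of $G$ is closed. By definition, $\cI(X(s),X(t),t-s)\leq\int_s^tc$ for $s<t$. Almost every $s$ is a Lebesgue point of $c$, a point of differentiability of $X$, and a limit of times $t>s$ at which $X(t)$ lies in the stratum of $X(s)$. At such a time, $\bL(X,\dot X)\leq c$ by~\eqref{defL}. This proves~\eqref{liminf}. By~\eqref{G2}, it follows that $\liminf_{\e\to0} V^\e\geq V$ on $\Gamma$.

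If $x,y$ are joined in $\Gamma$ by a curve of length $l$, then $|V^\e(x)-V^\e(y)|\leq Ml/\nu$. The inner distance of a closed tame set defines its Euclidean topology~\cite{ko97}. Hence the functions $V^\e$ are equicontinuous on $\Gamma$, and $u=\limsup_{\e\to0}V^\e$ is bounded, continuous, and locally Lipschitz on each stratum. Proposition~\ref{prop:key} and dynamic programming give
\[
u(x)\leq\cI(x,y,t)+e^{-\lambda t}u(y).
\]
At a point where $u|_{S^k}$ is differentiable, Lemma~\ref{lem:repeat} then yields $\lambda u-\langle Du,v\rangle\leq\bL(x,v)$ for all $v$. So $u$ is a subsolution. Lemmas~\ref{lem:smooth} and~\ref{lem:chain}, with $T\to\infty$ and $\eta\to0$, show that $u\leq V$. Thus $V^\e\to V$ pointwise on $\Gamma$, and locally uniformly by equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hjb}]
Let $\varphi$ be given by Lemma~\ref{lem:smooth} for $u$. The function $v-\varphi+\eta\sqrt{1+|x|^2}$ attains its minimum on $\Gamma$ at some $x_0$. The supersolution inequality gives $\lambda(v-\varphi)(x_0)\geq-(1+M+K)\eta$. So the minimum is at least $-C\eta$, and $u\leq v$ follows as $\eta\to0$.

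We have just seen that $V$ is a subsolution. If it is not a supersolution, there are $x$, $\eta>0$ and a test function $\varphi$ such that $\varphi(x)=V(x)$ and, near $x$, $\varphi\leq V$ and $\lambda\varphi+\bH(\cdot,D\varphi)\leq-\eta$. Curves of finite cost have speed at most $M+K$. So Lemma~\ref{lem:chain} applies to all those starting at $x$, with a common small $T$. Taking the infimum and using dynamic programming, we get $V(x)\leq V(x)-\eta\int_0^Te^{-\lambda t}dt$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
We use the inequalities~\eqref{rho} and~\eqref{wdot} of Appendix~\ref{app:ex}.

In case (P), let $\rho(t)=\dist(X(t),\Gamma)$ along a trajectory starting at $x$. By~\eqref{rho}, $\rho(t)\leq M\e+\rho(0)e^{-t/\e}$ and $|\dot X|\leq M+\rho/\e\leq2M-\dot\rho$. So the reaction is uniformly bounded after time $\sqrt\e$, and the cluster points of $X(\sqrt\e)$ lie in $\Pi(x)$. The lower bound follows from~\eqref{liminf}. Conversely, a trajectory can follow the segment from $x$ to any $y\in\Pi(x)$ at speed $\nu+\rho/\e$. It arrives in a time that tends to $0$, which gives the upper bound.

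In case (D), let $x_\e\to x\in\Omega$ and $\overline x=\phi_d(x)$. We must show that $V^\e(x_\e)\to V(\overline x)$. Near $\overline x$ we have a {\L}ojasiewicz inequality $|\nabla d|\geq c_1d^\vartheta$, with $0<\vartheta<1$. Given a small $\eta>0$, choose $S$ with $|Z(S)-\overline x|<\eta$. By Gr\"onwall's lemma in the time $t/\e$, every trajectory from $x_\e$ satisfies $|X(\e S)-\overline x|<\eta$ for small $\e$. Afterwards, as long as $|b|\geq2M$ and $X$ is near $\overline x$,
\[
-\frac{d}{dt}\,d^{1-\vartheta}(X)\geq\frac{(1-\vartheta)c_1}2|b|\geq c_2(M+|\dot X|).
\]
Hence, within a time and a distance $C\eta^{1-\vartheta}$, the trajectory reaches a point where $|b|\leq2M$. From then on its reaction is uniformly bounded, by~\eqref{wdot}. As $\eta$ is arbitrary,~\eqref{liminf} gives the lower bound.

For the upper bound, use as in~\cite{cchl} the control velocity $-\nu\nabla d/|\nabla d|$. The trajectory follows the gradient line of $x_\e$ at speed $\nu+|\nabla d|/\e$. It comes within $\eta$ of $\overline x$ before time $\e S$, and the rest of this line has length at most $C\eta^{1-\vartheta}$. So it reaches $\Gamma$ after a short time, close to $\overline x$, and we conclude by part (2).
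\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
We may assume~\eqref{H2} by relaxation, and Proposition~\ref{prop:ex} applies. The gradient flow decreases $|x|$, so its trajectories are bounded and converge by the {\L}ojasiewicz inequality. Thus $\Omega=\R^n$.

Let $x\in\Gamma$ and $I=\{i:x_i=0\}$. The fields $x_j\partial_j$, $j\notin I$, show that the stratification is adapted. Outside $\Gamma$ we have $\partial_id(y)=2d(y)/y_i$, hence $\cN(x)\subset T_x^\perp$. Conversely, let $b\in T_x^\perp$ with $b_i\neq0$ for $i\in I$. Take $y_i=s/b_i$ for $i\in I$, $y_j=x_j$ otherwise, and $\e=2d(y)/s$. As $s\to0^+$, we have $\e\to0$ and $\nabla d(y)/\e\to b$. Since $\cN(x)$ is closed, it equals $T_x^\perp$, and Theorem~\ref{thm:formula} applies.
\end{proof}

\appendix

\section{Two lemmas of Lipschitz geometry}\label{app:geom}

We use two results of Valette. They appear in~\cite{val05}; for the versions with parameters see~\cite[Section~5]{val21} and~\cite[Lemma~4.3]{val26}.
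\begin{itemize}
\item[(V1)] Let $A_s\subset\R^m$ be a tame family of sets with empty interior. After a finite tame partition of the parameter set, $A_s$ lies in a union of hypersurfaces $H_1,\dots,H_N$, tame in $s$, with the following property. There are unit vectors $v_1,\dots,v_{N-1}$ such that $H_j$ and $H_{j+1}$ are the graphs, in the direction $v_j$, of uniformly Lipschitz functions $\xi_j\leq\xi_j'$ on $v_j^\perp$. For $1<j<N$, the region below $H_j$ is the same for $v_{j-1}$ and for $v_j$.
\item[(V2)] Let $\gamma_s\geq0$ be a tame family of functions on $\R^m$. The set $\{\gamma>0\}$ has a finite tame partition, on each element of which
\[
\gamma_s(x)=U(s,x)\,a(s)\prod_i\dist(x,W_{i,s})^{\alpha_i}.
\]
Here $a$ and the finitely many families $W_{i,s}$ are tame, the $\alpha_i$ are rational, and $U$ and $1/U$ are bounded.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
We argue by induction on $m$. For $m=1$, let $P_s$ consist of $0$ and the boundary points of the color classes, and take $\Psi(t,x)=x+t$.

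\emph{Step 1. Functions.} Suppose that the lemma holds in dimension $m$. Given finitely many tame families $\gamma_s\geq0$, we show that one can require in addition
\begin{equation}\label{func}
|\gamma_s(\Psi(t,x))-\gamma_s(x)|\leq\sigma\gamma_s(x).
\end{equation}
Let $\sigma'$ be small. Refine the coloring so that it records the vanishing of $\gamma_s$, the element of the partition in (V2), membership in the closures $W$ of the sets $W_{i,s}$, and the value of $U$ up to a factor $1+\sigma'$. Apply the lemma with $\sigma'$, and restrict $\Psi$ to $|t|,|x-z|\leq\sigma'r$. It suffices to check that
\[
\dist(\Psi(t,x),W)=(1+O(\sigma'))\dist(x,W).
\]
If $\dist(x,W)\geq r/4$, this follows from $|\Psi(t,x)-x|\leq2\sigma'r$. Otherwise the points of $W$ nearest to $x$ and to $\Psi(t,x)$ lie in $B(z,r/2)$. The estimate then holds because $\Psi(t,\cdot)$ is $(1+2\sigma')$-bi-Lipschitz on $B(z,r)$, covers $B(z,r/2)$, and preserves $W$ and its complement.

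\emph{Step 2. From $m-1$ to $m$.} Apply (V1) to the union of the boundaries of the color classes. Let $\psi_1:\R^{m-1}\to H_1$ be the graph parametrization. Define $\psi_{j+1}=\psi_j+\gamma_jv_j$, where $\gamma_j\geq0$ is determined by $\psi_{j+1}\in H_{j+1}$. Each $\psi_j$ is a uniformly bi-Lipschitz map onto $H_j$.

For $\zeta\in\R^{m-1}$, consider the broken line through $\psi_1(\zeta),\dots,\psi_N(\zeta)$, completed by two rays of directions $-v_1$ and $v_{N-1}$. Since the regions below the $H_j$ are nested, these lines partition $\R^m$. The map $x\mapsto\zeta(x)$ is uniformly Lipschitz on each closed region between consecutive hypersurfaces and on the two outer regions, hence on $\R^m$. On a broken line, the color is constant on each open segment and each open ray.

We color $\zeta$ by the list of the colors along its line. We also record, for each $j$, whether $\psi_j$ is differentiable at $\zeta$ and, if so, the value of $D\psi_j(\zeta)$ up to a small $\sigma'$. The induction hypothesis, with $\sigma'$ and with~\eqref{func} for the $\gamma_j$, gives $P'_s$, $e'$ and $\Psi'$. Set $P_s=\bigcup_j\psi_j(P_s')$.

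Let $\rho=\dist(z,P_s)>0$ and let $c_1>0$ be small. If $B(z,c_1\rho)$ meets no $H_j$, the color is constant on this ball and a translation works. Otherwise the Lipschitz bounds give $\dist(\zeta(z),P'_s)\geq c_1\rho$. Then $\zeta_t=\Psi'(t,\zeta(x))$ is defined for $|t|,|x-z|\leq r$, where $r$ is a small multiple of $\rho$. For $x=(1-\mu)\psi_j(\zeta)+\mu\psi_{j+1}(\zeta)$ with $0\leq\mu\leq1$, set
\[
\Psi(t,x)=(1-\mu)\psi_j(\zeta_t)+\mu\psi_{j+1}(\zeta_t).
\]
On the two rays, keep instead the distance to the end point. By~\eqref{func}, $\Psi$ is well defined and continuous, also where $\gamma_j=0$. It is tame and preserves the colors. It remains to bound its derivatives almost everywhere.

Let $\Delta_j=\psi_j(\zeta_t)-\psi_j(\zeta)$, so that $\Psi-x=(1-\mu)\Delta_j+\mu\Delta_{j+1}$. Since $\zeta_t$ and $\zeta$ have the same color,
\[
D_\zeta\Delta_j=O(\sigma'),\qquad\partial_t\Delta_j=D\psi_j(\zeta)e'+O(\sigma').
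\]
Moreover $|\Delta_{j+1}-\Delta_j|\leq\sigma'\gamma_j$ and $|\nabla_x\mu|\leq C/\gamma_j$. Hence $D_x\Psi={\rm Id}+O(\sigma')$ and $\partial_t\Psi=\xi(x)+O(\sigma')$, with
\[
\xi=(1-\mu)D\psi_j\,e'+\mu D\psi_{j+1}\,e'.
\]
The same holds on the rays. The projections of $\psi_j$ and $\psi_{j+1}$ along $v_j$ coincide and are bi-Lipschitz, so $1/C\leq|\xi|\leq C$. Finally $\xi(x)=(\Psi(r,x)-x)/r+O(\sigma')$, which is constant on $B(z,r)$ up to $O(\sigma')$. We conclude by rescaling $t$ and decreasing $r$ by a fixed factor.
\end{proof}

For the second lemma we use Parusi\'nski's theorem on Lipschitz stratifications, see~\cite{par94} and~\cite[Proposition~1.5]{par88}. A compact subanalytic set has a finite stratification, compatible with finitely many given subanalytic subsets, with the following property. Every Lipschitz vector field on a skeleton which is tangent to the strata extends to a Lipschitz field on the whole set which is tangent to the strata. The flows of such fields preserve the strata.

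\begin{lemma}\label{lem:strat}
Under~\eqref{G1}, $\Gamma$ has an adapted stratification.
\end{lemma}

\begin{proof}
By a smooth semialgebraic change of the variable $x$, we may replace $\R^n$ by the open unit ball $B$. By~\cite{kp06}, $B$ is a finite union of tame cells $Q$ on which $g$ is $C^1$ and the inner and Euclidean distances are equivalent. Set $w_Q=\dist(\cdot,\overline Q\setminus Q)^N$, or $w_Q=1$ if $Q$ is a point. For large $N$, the {\L}ojasiewicz inequality shows that $w_Qg$ is Lipschitz on $Q$. We extend it to a tame Lipschitz map on $\bB$. Let $\mathcal F$ consist of $0$, the functions $w_Q$ and the components of these extensions.

Stratify the union of the graphs of the functions of $\mathcal F$ by Parusi\'nski's theorem, compatibly with each graph and with the sets $Q\times\{0\}$ and $\Gamma\times\{0\}$. This induces a stratification of $\Gamma$. Near $x_0\in S^k$, cut off the coordinate fields of a chart, and extend them by $0$ to the $k$-skeleton and then to all strata. Let $\widehat\Phi_a$ be the associated time-one maps and $\Phi_a$ their restrictions to $B\times\{0\}$.

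The map $\widehat\Phi_a-{\rm id}$ is $C|a|$-Lipschitz. So, for $\phi\in\mathcal F$, the point $\widehat\Phi_a(x,\phi(x))$ of the graph of $\phi$ is within $C|a||\phi(x)|$ of $(\Phi_a(x),\phi(x))$. As $\phi$ is Lipschitz, $|\phi\circ\Phi_a-\phi|\leq C|a||\phi|$. Since $\Phi_a$ preserves $Q$ and $g=(w_Qg)/w_Q$ on $Q$, we obtain~\eqref{adapted}.
\end{proof}

\section{Proof of Proposition~\ref{prop:ex} and two examples}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
In case (P), let $g$ be a tame selection of $G$. If $y\in\Pi(x)$, then $y$ is the only nearest point for the points of the segment $[y,x)$. This gives~\eqref{G1}. Along a trajectory, let $\rho(t)=\dist(X(t),\Gamma)=\e|b(t)|$. The point $y=X(t)-\e b(t)$ lies in $\Gamma$, so $\rho(s)\leq|X(s)-y|$, with equality at $s=t$. Hence, almost everywhere,
\begin{equation}\label{rho}
\rho\dot\rho=\e\langle b,\dot X\rangle,\qquad\dot\rho\leq M-\rho/\e,
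\end{equation}
and~\eqref{G2} holds with $K=M$.

In case (D), on $\{0<w<c\}$ we have
\begin{equation}\label{wdot}
\frac d{dt}w(X)\leq|\nabla w(X)|\big(M-c^2w(X)/\e\big).
\end{equation}
So $\{w\leq\Lambda\e\}$ is invariant for $M/c^2\leq\Lambda<c/\e$, and $|b|\leq\Lambda/c$ on this set.

For $d=x_1^2\cdots x_n^2$, take $w=|\nabla d|$. Then $\partial_i\log d=2/x_i$ and $\partial_i\log w=(2-\mu_i)/x_i$, with $\mu_i=x_i^{-2}/\sum_jx_j^{-2}\in[0,1]$. This gives~\eqref{cond-w} with $c=1/2$.

For polyhedra, let $\rho_j=\dist(\cdot,P_j)$ and $w=\sqrt d$. Outside $\Gamma$,
\[
\sum_j(w/\rho_j)^2=1,\qquad\nabla w=\sum_j(w/\rho_j)^3\nabla\rho_j,\qquad|D^2\rho_j|\leq1/\rho_j.
\]
Thus $|\nabla w|\leq1$ and $d\in C^{1,1}$. Since $\nabla d=2w\nabla w$, it remains to exclude a sequence $y_i\notin\Gamma$ with $w(y_i)\to0$ and $\nabla w(y_i)\to0$. After extraction, $\rho_j(y_i)/w(y_i)$ is bounded for $j$ in a nonempty set $I$ and tends to infinity otherwise. Polyhedra that have approximate common points to any precision intersect. By Hoffman's error bound~\cite{hof52}, there are $z_i\in\bigcap_{j\in I}P_j$ with $|y_i-z_i|\leq Cw(y_i)$. By convexity, $\langle\nabla\rho_j(y_i),y_i-z_i\rangle\geq\rho_j(y_i)$ for $j\in I$. Therefore $\langle\nabla w(y_i),y_i-z_i\rangle\geq(1-o(1))w(y_i)$, a contradiction.
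\end{proof}

In the two examples, $n=2$, $A=\bB(0,1)$ and $f(x,a)=a$.

\begin{example}[The limit depends on the penalization]\label{ex:dep}
Let $\Gamma$ be the union of the two axes and $\ell(x,a)=|a-a_0|^2$, with $a_0=(\frac12,\frac12)$. For $d=x_1^2x_2^2$, we have $\bL(O,0)=0$ by Corollary~\ref{cor:cross}. In case (P), every reaction is parallel to an axis. By~\eqref{rho}, a trajectory of duration $T$ from $O$ to $O$ costs
\[
\int_0^T|\dot X+b-a_0|^2dt=\int_0^T\big(|\dot X|^2+|b-a_0|^2\big)dt\geq T/4.
\]
With Theorem~\ref{thm:formula}, this gives $\bL(O,0)=1/4$. In particular, the first inequality of that theorem can be strict.
\end{example}

\begin{example}[No limit without tameness]\label{ex:osc}
Choose sequences $r_i,r_i'\to0^+$ and a smooth function $\omega:(0,\infty)\to[0,2]$, with $r\omega'(r)$ bounded, such that $\omega(r_i')=2$, and $\omega=0$ on $[1,\infty)$ and on each $[r_i/i,ir_i]$. Set
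\[
\psi(r)=\exp\Big(-\int_r^1\omega(s)\frac{ds}s\Big),\qquad d(x)=\psi(|x|)x_2^2,\qquad w(x)=\psi(|x|)|x_2|.
\]
Then $d\in C^{1,1}$ and $\Gamma$ is the line $\{x_2=0\}$. In polar coordinates $(r,\vartheta)$,
\[
\nabla d=\psi x_2\,\big(\omega\cos\vartheta\sin\vartheta,\ 2+\omega\sin^2\vartheta\big).
\]
We have $2w\leq|\nabla d|\leq4w$, $|\nabla w|\leq3\psi$ and $\langle\nabla w,\nabla d\rangle\geq2\psi w$. So~\eqref{cond-w} and~\eqref{G2} hold. In the unit ball $\psi\geq r^2$, which gives the {\L}ojasiewicz inequality $d\leq|\nabla d|^{4/3}$. Take $\ell(x,a)=|a-a_0|+\min(|x|,1)$, with $a_0=(\frac18,\frac38)$.

Let $y_i=r_i'(1,1)/\sqrt2$ and $\e_i'=8w(y_i)$. The reaction equals $a_0$ at $y_i$ and has norm at most $1/2$ on the segment $[O,y_i]$. Going to $y_i$ and staying there shows that $V^{\e_i'}(O)\to0$.

Now let $\e_i=r_i\psi(r_i)$, and consider a trajectory from $O$. Its reaction satisfies $|b_1|\leq\omega|\sin\vartheta|\,w/\e_i$, and $w\leq K\e_i$. If $r\leq r_i/i$, then $w/\e_i\leq1/i$. If $r\geq ir_i$, then $|\sin\vartheta|=w/(r\psi)\leq K/i$. In between, $\omega=0$. Hence $b_1\to0$ uniformly. Suppose that $V^{\e_i}(O)\to0$. Almost optimal trajectories then satisfy $\alpha\to a_0$ and $X\to O$ in $L^1(0,1)$, whereas $X_1(t)=\int_0^t(\alpha_1-b_1)\,ds\to t/8$. This is impossible, so $V^\e(O)$ has no limit.
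\end{example}

\begin{thebibliography}{99}

\bibitem{acct13} Y.~Achdou, F.~Camilli, A.~Cutr\`\i, and N.~Tchou. Hamilton-Jacobi equations constrained on networks. {\em NoDEA}, 20:413--445, 2013.

\bibitem{alb24} Y.~Achdou and C.~Le Bris. Homogenization of Hamilton-Jacobi equations with defects leading to stratified problems. arXiv:2412.07280, 2024.

\bibitem{at15} Y.~Achdou and N.~Tchou. Hamilton-Jacobi equations on networks as limits of singularly perturbed problems in optimal control: dimension reduction. {\em Comm. Partial Differential Equations}, 40:652--693, 2015.

\bibitem{ac16} C.~E. Arroud and G.~Colombo. A maximum principle for the controlled sweeping process. arXiv:1610.09301, 2016.

\bibitem{bcd97} M.~Bardi and I.~Capuzzo~Dolcetta. {\em Optimal control and viscosity solutions of Hamilton-Jacobi-Bellman equations}. Birkh\"auser, 1997.

\bibitem{bc24} G.~Barles and E.~Chasseigne. {\em On modern approaches of Hamilton-Jacobi equations and control problems with discontinuities}. Birkh\"auser, 2024.

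\bibitem{bh07} A.~Bressan and Y.~Hong. Optimal control problems on stratified domains. {\em Netw. Heterog. Media}, 2:313--331, 2007.

\bibitem{cchl} M.~Camar-Eddine, M.~Chuberre, M.~Haddou, and O.~Ley. Approximation of an optimal control problem on a network with a perturbed problem in the whole space. arXiv:2504.19554, 2025.

\bibitem{dfs23} M.~d.~R. de Pinho, M.~M.~A. Ferreira, and G.~Smirnov. A maximum principle for optimal control problems involving sweeping processes with a nonsmooth set. arXiv:2301.13620, 2023.

\bibitem{vdd98} L.~van den Dries. {\em Tame topology and o-minimal structures}. Cambridge University Press, 1998.

\bibitem{vdm96} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. {\em Duke Math. J.}, 84:497--540, 1996.

\bibitem{hal14} I.~Halupczok. Non-Archimedean Whitney stratifications. {\em Proc. Lond. Math. Soc.}, 109:1304--1362, 2014.

\bibitem{hz15} C.~Hermosilla and H.~Zidani. Infinite horizon problems on stratifiable state-constraints sets. {\em J. Differential Equations}, 258:1430--1460, 2015.

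\bibitem{hof52} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. {\em J. Res. Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem{im17} C.~Imbert and R.~Monneau. Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 50:357--448, 2017.

\bibitem{imz13} C.~Imbert, R.~Monneau, and H.~Zidani. A Hamilton-Jacobi approach to junction problems and application to traffic flows. {\em ESAIM Control Optim. Calc. Var.}, 19:129--166, 2013.

\bibitem{ko97} K.~Kurdyka and P.~Orro. Distance g\'eod\'esique sur un sous-analytique. {\em Rev. Mat. Univ. Complut. Madrid}, 10 (suppl.):173--182, 1997.

\bibitem{kp06} K.~Kurdyka and A.~Parusi\'nski. Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. {\em Adv. Stud. Pure Math.}, 43:137--177, 2006.

\bibitem{ls17} P.-L. Lions and P.~Souganidis. Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions. {\em Rend. Lincei Mat. Appl.}, 28:807--816, 2017.

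\bibitem{ls84} P.-L. Lions and A.~S. Sznitman. Stochastic differential equations with reflecting boundary conditions. {\em Comm. Pure Appl. Math.}, 37:511--537, 1984.

\bibitem{parikh66} R.~J. Parikh. On context-free languages. {\em J. ACM}, 13:570--581, 1966.

\bibitem{par88} A.~Parusi\'nski. Lipschitz properties of semi-analytic sets. {\em Ann. Inst. Fourier}, 38(4):189--213, 1988.

\bibitem{par94} A.~Parusi\'nski. Lipschitz stratification of subanalytic sets. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 27:661--696, 1994.

\bibitem{she59} J.~C. Shepherdson. The reduction of two-way automata to one-way automata. {\em IBM J. Res. Develop.}, 3:198--200, 1959.

\bibitem{val05} G.~Valette. Lipschitz triangulations. {\em Illinois J. Math.}, 49:953--979, 2005.

\bibitem{val21} G.~Valette. Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures. arXiv:2110.05759, 2021.

\bibitem{val26} G.~Valette. Sobolev embedding theorem and subanalytic measures. arXiv:2604.22941, 2026.

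\end{thebibliography}

\end{document}
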